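\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\St}{\mathrm{St}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\title{The Complexity of Identification-aware Sampling\\ in Sign-Restricted SVARs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Identification-aware samplers rely on a teleport move that redraws the structural parameters within an observational equivalence class. We determine when this move can be computed in structural vector autoregressions identified by sign restrictions, where the usual accept--reject algorithm can take exponential time. Let $k$ be the number of restricted shocks and $r$ the number of directions in which no shock is restricted. For every fixed $k$, teleportation takes polynomial time if $r\ge k-1$ and is NP-hard if $r\le k-2$, even when an admissible rotation is supplied. If $r\ge k+1$, the move reduces to a uniform draw from a convex body, its cost is polynomial in $k$ as well, and identified sets for impulse responses are computed by semidefinite programming. Both phenomena extend to the full posterior under impact restrictions. With $r\ge k+1$ and enough degrees of freedom, the relevant marginal posterior is log-concave up to an exponentially small error. With $r\le k-2$, posterior simulation is NP-hard.
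\end{abstract}

\section{Introduction}

\citet{lindley1972} regarded a lack of identification as harmless for a Bayesian. \citet{kk2026} object that the resulting posterior may be very hard to simulate. Their remedy is to add \emph{teleport} moves, which redraw the parameter from its conditional posterior on the current observational equivalence class. They obtain spectral-gap bounds that take the teleport kernel as given. This leaves a prior question unanswered: can the teleport itself be carried out in a large model?

The question matters most in structural vector autoregressions (SVARs) with sign restrictions. There, a teleport is a uniform draw from the rotations that satisfy the restrictions. The standard algorithm draws rotations until one qualifies, and its acceptance probability can fall exponentially with the number of restrictions. It has been unclear whether this is a defect of the algorithm or of the problem.

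This paper shows that the answer depends on two integers. One is the number $k$ of restricted shocks. The other is the number $r$ of \emph{free directions}, in which no shock is restricted. With restrictions on impact responses, every variable that appears in no restriction contributes one free direction. We prove the following classification.
\begin{center}
\begin{tabular}{ll}
\hline
Free directions & Cost of a teleport\\
\hline
$r\ge k+1$ & polynomial in all dimensions, including $k$\\
$r\in\{k-1,k\}$ & polynomial for each fixed $k$\\
$r\le k-2$ & NP-hard for each fixed pair $(k,r)$\\
\hline
\end{tabular}
\end{center}
The upper bounds hold at every reduced-form parameter and for any number of restrictions, and they depend only logarithmically on how tight the restrictions are. The lower bound applies to every algorithm, and it already holds for two shocks.

The obstacle is the requirement that the shocks be orthogonal, which is not convex. Free directions can absorb this requirement. Once $k+1$ of them are integrated out, what remains is the uniform law on a convex body. With at most $k-2$, there is not always room to make $k$ vectors orthogonal, and deciding whether there is room encodes a maximum-cut problem.

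We then turn to the joint posterior of the reduced form and the rotation. For impact restrictions with $r\ge k+1$, we find coordinates in which it is log-concave outside a set of exponentially small probability. This gives a polynomial-time posterior sampler that needs no warm start and no lower bound on the acceptance rate of accept--reject. For $r\le k-2$, no such sampler exists unless $\mathrm{NP}=\mathrm{RP}$.

\paragraph{Related Literature.}
Accept--reject sampling for sign-restricted SVARs is developed by \citet{uhlig2005}, \citet{rwz2010} and \citet{arw2018}. For one restricted shock the admissible set is a convex cone intersected with a sphere. \citet{gmm2018}, \citet{aad2021} and \citet{read2022} exploit this to compute bounds, check feasibility and sample. For several shocks, \citet{chan2025} search over column permutations, \citet{arias2025} use elliptical slice sampling, and \citet{readzhu2025} smooth the restrictions. These methods bring large practical gains. To our knowledge, none has a polynomial worst-case guarantee, and no hardness result has been stated for the model. Our results also bear on the robust Bayesian procedure of \citet{gk2021}, which computes the identified set at each reduced-form draw.

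Polynomial bounds for posterior simulation are known for identified models \citep{bc2009}, including some with boundary constraints \citep{wcc2026}. The latter paper lists partial identification as a direction for future work. Our bounds allow a high-dimensional, nonconvex identified set.

We use several known ideas. The density of a block of a uniform rotation is classical \citep{khatri1970,eaton1989}, and \citet{bh2015} use its one-dimensional marginals to study the implicit prior. Convexity of a small block of the orthogonal group follows from the dilation of \citet{halmos1950}; \citet{rsw2025} develop related hidden convexity for optimization. Sampling from convex bodies is due to \citet{dfk1991} and later work. Our reduction starts from bilinear maximization over a cube \citep{pr1993}. Its case $(k,r)=(2,0)$ is close to the NP-hardness of the maximal angle between two cones \citep{bgs2025}. The contributions here are the resulting algorithms, the exact threshold in $(k,r)$, and the log-concavity of the joint posterior.

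\section{Sign Restrictions and Teleport Moves}

\subsection{The Teleport Kernel}
Consider the $n$-variable model
\[
y_t=B_1y_{t-1}+\dots+B_py_{t-p}+\Sigma_{tr}Q\varepsilon_t,
\qquad \varepsilon_t\stackrel{\mathrm{i.i.d.}}{\sim}\mathcal N(0,I_n),
\]
where $\Sigma_{tr}$ is the lower Cholesky factor of $\Sigma$ and $Q=(q_1,\dots,q_n)$ is orthogonal. The likelihood depends only on $\phi=(B,\Sigma)$. The response of variable $i$ to shock $j$ at horizon $h$ is $e_i'\Psi_h\Sigma_{tr}q_j$, where $\Psi_0=I$ and $\Psi_h=\sum_{l\le\min(h,p)}B_l\Psi_{h-l}$. Sign, ranking and elasticity restrictions on the first $k$ shocks take the form
\begin{equation}\label{eq:restr}
R_j(\phi)q_j\ge0,\qquad j=1,\dots,k,
\end{equation}
with $m\ge1$ nonzero rows in total. Call $Q$ \emph{admissible} if it satisfies \eqref{eq:restr}, and let $Z(\phi)$ be the Haar probability of this event. When $Z(\phi)>0$, the teleport kernel $T(\phi,\cdot)$ is Haar measure conditioned on admissibility.

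Two priors are common. The first specifies a law for $\phi$ and makes $Q$ conditionally uniform on the admissible set. An independent posterior draw is then a reduced-form draw followed by one teleport. The second truncates the product of a reduced-form prior and Haar measure to the admissible set. We treat it in Section~\ref{sec:post}. Under both, $T$ is the posterior of $Q$ given $\phi$.

\begin{example}[Cost of accept--reject]\label{ex:ar}
Restrict the sign of the impact response of each of $s$ variables to each of $k$ shocks. The probabilities of the $2^{sk}$ sign patterns sum to one, so $Z\le2^{1-sk}$ for at least half of them. For $n=30$, $s=20$ and $k=8$, this bound is $2^{-159}$. Searching over signed permutations of the columns gains a factor of at most $(2n)^k<2^{48}$.
\end{example}

\subsection{Free Directions}
Fix $\phi$. Let $s$ be the dimension of the span of all rows of $R_1,\dots,R_k$, and set $r=n-s$. Choose orthonormal coordinates in which this span consists of the first $s$ coordinates. Write
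\[
q_j=\begin{pmatrix}x_j\\u_j\end{pmatrix},\qquad
X=(x_1,\dots,x_k)\in\R^{s\times k},\qquad U=(u_1,\dots,u_k)\in\R^{r\times k}.
\]
The restrictions become $x_j\in\cC_j$ for polyhedral cones $\cC_j\subset\R^s$. The block $U$ is unrestricted, and orthogonality requires
\begin{equation}\label{eq:orth}
u_i'u_j=-x_i'x_j,\qquad i\ne j.
\end{equation}

\begin{example}[Two shocks]
Let $k=2$. If $r=0$, then \eqref{eq:orth} asks for orthogonal vectors in two given cones. If $r=1$, it reads $u_1u_2=-x_1'x_2$. This can be solved for any $x_1$ and $x_2$, and normalizing the columns leaves the restrictions intact.
\end{example}

\begin{assumption}\label{as:margin}
Unit vectors $x_1^*,\dots,x_k^*$ and a number $\rho\in(0,1]$ are given such that $\cC_j$ contains the ball of radius $\rho$ around $x_j^*$, for each $j$.
\end{assumption}

Assumption~\ref{as:margin} concerns each shock separately and does not require the $x_j^*$ to be orthogonal. Such vectors must exist if $Z>0$. Linear programming decides whether they do. For rational inputs, it finds them with $\log(1/\rho)$ polynomial in the input length.

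\subsection{Complexity of the Teleport Move}
Our upper bounds count the expected number of arithmetic operations, elementary function evaluations, and uniform or Gaussian draws. Errors are measured in total variation. We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm, and $\St(a,b)$ for the $a\times b$ matrices with orthonormal columns. The letter $C$ denotes universal constants. All proofs are in the Appendix.

\subsubsection{Many free directions}
Suppose $r\ge k+1$, and define the convex body
\[
\cK=\bigl\{Y\in\R^{(n-k-1)\times k}:\ \|Y\|\le1,\ \text{the first $s$ entries of column $j$ lie in $\cC_j$ for all $j$}\bigr\}.
\]

\begin{algorithm}[Convex teleport]\label{alg:convex}\leavevmode
\begin{enumerate}
\item Draw $Y$ uniformly from $\cK$, and factor $I_k-Y'Y=\Gamma'\Gamma$.
\item Draw $O$ uniformly from $\St(k+1,k)$, and stack $Y$ on top of $O\Gamma$.
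\item Complete these $k$ columns uniformly to an orthogonal matrix.
\end{enumerate}
\end{algorithm}

\begin{proposition}[Convex representation]\label{prop:convex}
Let $r\ge k+1$ and let Assumption~\ref{as:margin} hold.
\begin{enumerate}
\item The output of Algorithm~\ref{alg:convex} has law $T(\phi,\cdot)$. Moreover, $Z(\phi)$ is the fraction of the volume of $\{\|Y\|\le1\}$ occupied by $\cK$.
\item A draw within $\epsilon$ of $T(\phi,\cdot)$ costs $\mathrm{poly}(n,m,\log(1/\rho),\log(1/\epsilon))$ operations. An estimate of $Z(\phi)$ that is within a factor $1\pm\epsilon$ with probability $3/4$ costs $\mathrm{poly}(n,m,\log(1/\rho),1/\epsilon)$ operations.
\end{enumerate}
\end{proposition}

In Example~\ref{ex:ar}, the teleport becomes a uniform draw from a convex body of dimension $168$. It can be implemented by hit-and-run. The same representation gives identified sets.

\begin{corollary}[Identified sets]\label{cor:sdp}
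Let $r\ge k+1$, $f\in\R^n$ and $j\le k$. The set of values of $f'q_j$ over admissible $Q$ is an interval. Its endpoints are the optimal values of the two semidefinite programs
\[
\min/\max\ \bigl\{f'v_j:\ (v_1,\dots,v_k)\in\R^{n\times k},\ \|(v_1,\dots,v_k)\|\le1,\ R_iv_i\ge0\text{ for all }i\bigr\}.
\]
\end{corollary}

\subsubsection{The boundary cases}
If $r\in\{k-1,k\}$, the law of $X$ is no longer log-concave, and for $r=k-1$ it is singular. We use the fact that rescaling a column does not affect admissibility.

Let $\ell=\min(k,r)$. Given $X$ and $b\in(0,\infty)^\ell$, define an $\ell\times k$ matrix $\Gamma(X,b)$, with zeros below the diagonal, and numbers $t_j(X,b)$ by
\begin{equation}\label{eq:gamma}
\Gamma_{ii}=b_i,\qquad
\Gamma_{ij}=-\frac{x_i'x_j+\sum_{l<i}\Gamma_{li}\Gamma_{lj}}{b_i}\quad(i<j),\qquad
t_j=|x_j|^2+\sum_i\Gamma_{ij}^2.
\end{equation}
Then $X'X+\Gamma'\Gamma=\diag(t)$. The next algorithm has two tuning constants $0<b_-<b_+$.

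\begin{algorithm}[Boundary teleport]\label{alg:boundary}\leavevmode
\begin{enumerate}
\item Draw $(X,\tau)$ from the density proportional to $\exp(-\sum_j\tau_j/2)$ on the convex set $\{x_j\in\cC_j\text{ for all }j,\ X'X\preceq\diag(\tau)\}$.
\item Draw $b_1,\dots,b_\ell$ independently from the density proportional to $b^{r-k}$ on $[b_-,b_+]$.
\item If $t_j(X,b)>\tau_j$ for some $j$, return to step 1.
\item Draw $O$ uniformly from $\St(r,\ell)$. Stack $X$ on top of $O\Gamma(X,b)$, normalize the columns, and complete uniformly to an orthogonal matrix.
\end{enumerate}
\end{algorithm}

\begin{proposition}[Boundary cases]\label{prop:boundary}
Let Assumption~\ref{as:margin} hold.
\begin{enumerate}
\item If $r\ge k-1$, then $Z(\phi)\ge(\rho/2n)^{Cnk}$.
\item If $r\in\{k-1,k\}$, then $b_\pm$ can be chosen so that Algorithm~\ref{alg:boundary} returns a draw within $\epsilon$ of $T(\phi,\cdot)$ in $\bigl(n+m+\log(1/(\rho\epsilon))\bigr)^{O(k)}$ operations.
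\end{enumerate}
\end{proposition}

By part~(1), when $r\ge k-1$ the restrictions have positive probability jointly as soon as they do shock by shock.

\subsubsection{Few free directions}
For lower bounds we use rational inputs and count bit operations. An \emph{efficient sampler} for a family of distributions is a randomized algorithm with the following property. Given an instance and an integer $l$, it runs in time polynomial in the input length and $l$. Its output can be coupled with an exact draw so that the two are within $2^{-l}$ of each other with probability at least $1/2$.

\begin{proposition}[Hardness of teleportation]\label{prop:hard}
Fix $k\ge2$ and $0\le r\le k-2$.
\begin{enumerate}
\item It is NP-hard to decide whether $Z(\phi)>0$.
\item Unless $\mathrm{NP}=\mathrm{RP}$, there is no efficient sampler for $T(\phi,\cdot)$. This remains true if the sampler is given a strictly admissible rotation to any requested precision.
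\end{enumerate}
Both statements hold with $\Sigma=I$ for linear inequalities on impact responses. They also hold for pure sign restrictions at horizons $1,\dots,6$ in a stable VAR with six lags.
\end{proposition}

The last sentence of part~(2) is the relevant one for Markov chain methods, since a teleport always starts from an admissible state. Combining the three propositions gives our main result.

\begin{corollary}[Threshold]
Suppose $\mathrm{NP}\ne\mathrm{RP}$, and fix $k$ and $r$. In the cost models above, teleportation with $k$ restricted shocks and $r$ free directions takes polynomial time if $r\ge k-1$, and admits no efficient sampler if $r\le k-2$.
\end{corollary}

\section{Posterior Simulation}\label{sec:post}
Let $p_N(d\phi)$ be the reduced-form posterior that ignores the restrictions. Under the truncated prior, the posterior is
\begin{equation}\label{eq:post}
\pi(d\phi,dQ)\ \propto\ p_N(d\phi)\,\mathrm{Haar}(dQ)\,\mathbf 1\{Q\text{ is admissible at }\phi\}.
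\end{equation}
The marginal of $\phi$ is now tilted by $Z(\phi)$. A fast teleport is therefore not enough by itself.

\subsection{Impact Restrictions}
Let the restrictions be homogeneous linear inequalities on the impact responses of the first $s$ variables, and let $r=n-s$. Write $H$ for the top-left $s\times k$ block of $\Sigma_{tr}Q$ and $\Omega$ for the top-left $s\times s$ block of $\Sigma$. The restrictions say that $H\in\cC$, for a fixed convex cone $\cC$.

Suppose $p_N$ is normal--inverse-Wishart. In particular, $\Sigma$ has density proportional to
\[
(\det\Sigma)^{-(\nu+n+1)/2}\exp\{-\tr(S\Sigma^{-1})/2\},
\]
where the integer $\nu$ equals the sample size plus a prior constant. Let $S_{11}$ be the top-left $s\times s$ block of $S$, and set
\[
\nu_0=\nu-r,\qquad a=\frac{\nu_0+s+k+1}{2},\qquad
\mathcal D=\{(H,\Omega):\ \Omega\preceq S_{11}/a\}.
\]

\begin{proposition}[Log-concavity of the posterior]\label{prop:post}
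Let $r\ge k+1$ and $\nu_0\ge2600\,sk$, and let Assumption~\ref{as:margin} hold at $\Sigma=S$.
\begin{enumerate}
\item The posterior density of $(H,\Omega)$ is log-concave on the convex set $\mathcal D$.
\item $\pi(\mathcal D^c)\le e^{-\nu_0/512}$.
\item A draw within $\epsilon+e^{-\nu_0/512}$ of $\pi$ costs $\mathrm{poly}(n,p,m,\nu,\log(1/\rho),1/\epsilon)$ operations.
\end{enumerate}
\end{proposition}

The required degrees of freedom are proportional to the number $sk$ of responses that may be restricted. We have not optimized the constant. Parts (1) and (2) do not involve $\rho$, and they allow the restrictions to conflict with the data to any degree.

\begin{proposition}[Hardness of posterior simulation]\label{prop:posthard}
Fix $k\ge2$ and $0\le r\le k-2$. Unless $\mathrm{NP}=\mathrm{RP}$, there is no efficient sampler for \eqref{eq:post} under impact restrictions. This holds even without lags, with $S=\nu I$ and with $\nu$ bounded by a polynomial in $n$.
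\end{proposition}

Under the same complexity assumption, no Markov chain on these instances, identification-aware or not, combines a polynomial cost per step with a polynomial mixing time.

\subsection{Restrictions at Longer Horizons}
Now let the restrictions be homogeneous linear inequalities on the responses of $s\le n-k-1$ variable--horizon pairs. These responses form a matrix $H=F(\phi)(q_1,\dots,q_k)$, where $F(\phi)$ is $s\times n$. Set $\Omega(\phi)=F(\phi)F(\phi)'$. Fix a point $\phi_0$ at which $\Omega$ is nonsingular and $Z>0$. Let $\kappa(\phi)$ be the ratio of the largest to the smallest eigenvalue of $\Omega(\phi_0)^{-1}\Omega(\phi)$.

\begin{proposition}[Longer horizons]\label{prop:dyn}
Suppose $\delta:=p_N\{\kappa>1+1/(sk)\}\le1/2$. There is a rejection sampler whose output is within $4\delta/Z(\phi_0)$ of $\pi$. It uses on average at most $2e$ draws from each of $p_N$ and $T(\phi_0,\cdot)$.
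\end{proposition}

The draws from $T(\phi_0,\cdot)$ are supplied by Proposition~\ref{prop:convex}. If $p_N$ concentrates at $\phi_0$, then $\delta\to0$. The sampler needs only one convex body, which does not change from draw to draw.

\section{Conclusions and Discussion}
Knowing the observational equivalence classes of a model does not by itself make them easy to sample. In sign-restricted SVARs, the dividing line is whether the unrestricted directions can accommodate the orthogonality of the restricted shocks. On one side, teleportation is tractable however many restrictions are imposed. On the other, it is as hard as finding a maximum cut. Large systems with many unrestricted variables can therefore be easier than systems in which every variable is restricted.

Some questions remain open. For $r\in\{k-1,k\}$, we do not know whether the cost can be made polynomial in $k$, and our posterior results do not cover these two cases. The hardness results concern the worst case. They use either dynamic sign restrictions or general linear inequalities on impact, so pure impact sign restrictions with few free directions are not classified. Finally, the results are theoretical, and we have not compared running times with existing samplers.

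\appendix
\section{Proofs and Supporting Results}

\subsection{Supporting Results}
The first two lemmas are known.

\begin{lemma}[Convex sampling; \citealp{dfk1991,kls1997,lv2006a,lv2006b}]\label{lem:convex}
Let a convex body in $\R^D$ be given by a membership test. Suppose it contains a known ball of radius $a_0$ and lies in the concentric ball of radius $a_1$. A draw within $\epsilon$ of the uniform law takes $\mathrm{poly}(D,\log(a_1/a_0),\log(1/\epsilon))$ operations and tests. An estimate of the volume within a factor $1\pm\epsilon$, correct with probability $3/4$, takes $\mathrm{poly}(D,\log(a_1/a_0),1/\epsilon)$.

If $f\le1$ is log-concave, vanishes outside the outer ball and is at least $e^{-\beta}$ on the inner ball, a draw within $\epsilon$ of $f/\int f$ takes $\mathrm{poly}(D,\log(a_1/a_0),\beta,1/\epsilon)$ operations and evaluations of $f$.
\end{lemma}

\begin{lemma}[Blocks of a uniform frame; \citealp{khatri1970}; \citealp{eaton1989}, Chapter 7]\label{lem:block}
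Let $X$ be the first $s$ rows of a uniform element of $\St(n,k)$, with $n-s\ge k$. Then $X$ has density proportional to $\det(I-X'X)^{(n-s-k-1)/2}$ on $\{\|X\|<1\}$. Given $X$, the remaining rows are distributed as $O\Gamma$, where $\Gamma'\Gamma=I-X'X$ and $O$ is uniform on $\St(n-s,k)$.
\end{lemma}

The next lemma is a variant of the Bartlett decomposition. In it, $(X;U)$ denotes a frame whose columns are orthogonal but not normalized.

\begin{lemma}[Density of an orthogonal frame]\label{lem:gs}
Let $r\ge k-1$. Apply Gram--Schmidt without normalization to an $n\times k$ standard Gaussian matrix, and write the result as $(X;U)$. Let $b_i$ be the distance from $u_i$ to the span of $u_1,\dots,u_{i-1}$, for $i\le\ell$. Then $(X,b)$ has density
\begin{equation}\label{eq:dens}
c\,\prod_{j\le k}t_j^{(k-j)/2}e^{-t_j/2}\,\prod_{i\le\ell}b_i^{r-k},\qquad c\ge(2n)^{-Cnk},
\end{equation}
with $t_j=t_j(X,b)$. Moreover $U=O\Gamma(X,b)$, where $O$ is uniform on $\St(r,\ell)$ and independent of $(X,b)$.
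\end{lemma}

\begin{proof}
Given the previous columns $(\bar X;\bar U)$, column $j$ is standard Gaussian on the subspace $\{(x,u):\bar X'x+\bar U'u=0\}$, of dimension $n-j+1$. By induction $\bar U$ has full column rank almost surely. Parametrize the subspace by $x$ and by the component $v$ of $u$ orthogonal to the columns of $\bar U$, which ranges over a space of dimension $r-j+1$. The other component of $u$ is $-\bar U(\bar U'\bar U)^{-1}\bar X'x$. The volume element of this parametrization is
\[
\det\bigl(I+\bar X(\bar U'\bar U)^{-1}\bar X'\bigr)^{1/2}
=\left(\frac{\det(\bar U'\bar U+\bar X'\bar X)}{\det(\bar U'\bar U)}\right)^{1/2}
=\prod_{i<j}\frac{\sqrt{t_i}}{b_i},
\]
where $t_i$ is the squared norm of column $i$. Hence $(x_j,v)$ has conditional density
\[
(2\pi)^{-(n-j+1)/2}e^{-t_j/2}\prod_{i<j}\frac{\sqrt{t_i}}{b_i}.
\]
For $j\le\ell$, write $v=b_jo_j$ in polar coordinates. This contributes $b_j^{r-j}$ and the area of a unit sphere, which is at least $n^{-n}$. The direction $o_j$ is uniform given the past and $(x_j,b_j)$. By \eqref{eq:orth}, the coordinates of $u_j$ in the basis $o_1,o_2,\dots$ are those in \eqref{eq:gamma}. Multiplying over $j$ gives \eqref{eq:dens}.
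\end{proof}

We use one further property of \eqref{eq:gamma}. Fix $X$, and suppose $\diag(t)-X'X\succ0$. Let $b_1^2,\dots,b_\ell^2$ be the first $\ell$ pivots of this matrix, that is, its successive Schur complements. Then
\begin{equation}\label{eq:pivot}
t_i(X,b)=t_i\ \ (i\le\ell),\qquad t_k(X,b)\le t_k,\qquad
\lambda_{\min}\bigl(\diag(t)-X'X\bigr)\le b_i^2\le t_i .
\end{equation}
The map $(t_1,\dots,t_\ell)\mapsto(b_1^2,\dots,b_\ell^2)$ is triangular with unit diagonal, so it preserves volume.

\begin{lemma}[Dependence on the reduced form]\label{lem:tilt}
Let $n-s\ge k+1$. Let $F$ be an $s\times n$ matrix with $\Omega=FF'\succ0$, and let $Q$ be Haar distributed. Then $H=F(q_1,\dots,q_k)$ has density
\begin{equation}\label{eq:pH}
p(H\mid\Omega)=c\,(\det\Omega)^{-k/2}\det(I-H'\Omega^{-1}H)^{(n-s-k-1)/2}\,\mathbf 1\{H'\Omega^{-1}H\prec I\},
\end{equation}
where $c$ does not depend on $\Omega$. Suppose $\alpha\Omega_0\preceq\Omega\preceq\beta\Omega_0$, and put $\kappa=\beta/\alpha$. Then
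\[
\kappa^{-sk/2}p(H\mid\alpha\Omega_0)\le p(H\mid\Omega)\le\kappa^{sk/2}p(H\mid\beta\Omega_0).
\]
For any cone $\cC$, the probability $Z(\Omega)$ that $H\in\cC$ satisfies $\kappa^{-sk/2}Z(\Omega_0)\le Z(\Omega)\le\kappa^{sk/2}Z(\Omega_0)$.
\end{lemma}

\begin{proof}
The matrix $\Omega^{-1/2}F$ has orthonormal rows, so $\Omega^{-1/2}H$ has the density in Lemma~\ref{lem:block}. This gives \eqref{eq:pH}. Its last two factors are nondecreasing in $\Omega$, and $\alpha^s\le\det\Omega/\det\Omega_0\le\beta^s$. The density bounds follow. Integrate them over $\cC$, and note that $Z(\lambda\Omega_0)=Z(\Omega_0)$ for $\lambda>0$ because $\cC$ is a cone.
\end{proof}

\paragraph{The reduction.}
Fix $k=r+2$. Take a graph on $d\ge k$ vertices, and let $M$ be its Laplacian plus the identity. For a sign vector $w$,
\[
w'Mw=d+4\,\mathrm{cut}(w).
\]
Put $L=d+\sum_{i,l}|M_{il}|$ and take a rational $\theta\in[1,L]$. Let $s=d+1$ and $n=s+r$, write $x=(\alpha,z)\in\R\times\R^d$, and define
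\begin{equation}\label{eq:cones}
\cC_1=\{\|z\|_\infty\le\alpha\},\qquad
\cC_2=\{\|\theta M^{-1}z\|_\infty\le\alpha\},\qquad
\cC_j=\{2L\|z\|_\infty\le\alpha\}\quad(j\ge3).
\end{equation}
The defining rows span $\R^s$, so there are exactly $r$ free directions. For $x_1\in\cC_1$ and $x_2\in\cC_2$ with $\alpha_1,\alpha_2>0$, the vectors
\[
w=z_1/\alpha_1,\qquad \tilde w=-\theta M^{-1}z_2/\alpha_2
\]
lie in $[-1,1]^d$. Since $\|z\|_1\le L\alpha$ on every cone,
\begin{equation}\label{eq:inner}
x_1'x_2=\alpha_1\alpha_2\Bigl(1-\frac{w'M\tilde w}{\theta}\Bigr),\qquad
x_i'x_j\ge\frac{\alpha_i\alpha_j}{2}\quad\text{for every other pair }i\ne j.
\end{equation}

\begin{lemma}[Properties of the reduction]\label{lem:red}\leavevmode
\begin{enumerate}
\item If $Q$ is admissible and every $\alpha_j>0$, then $w'M\tilde w\ge\theta$.
\item Suppose a sign vector $w^*$ has $w^{*\prime}Mw^*\ge\theta+\Delta$, with $\Delta\in(0,1]$. Then one can construct from $w^*$ a rotation that satisfies every restriction, with rows normalized, with slack at least $(\Delta/L)^C$. Consequently $Z\ge(\Delta/L)^{Cn^2}$.
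\item From $w,\tilde w\in[-1,1]^d$ one can compute in polynomial time a sign vector $\hat w$ with $\hat w'M\hat w\ge w'M\tilde w+\min\{1-w_1^2,1-\tilde w_1^2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise \eqref{eq:orth} and \eqref{eq:inner} give $u_i'u_j<0$ for all $i\ne j$. The vectors $u_1,\dots,u_{k-1}$ lie in $\R^{k-2}$ and are therefore dependent. Split a nontrivial linear relation according to the signs of its coefficients, as $v=\sum_{i\in I}c_iu_i=\sum_{j\in J}c_ju_j$ with $I,J$ disjoint and all coefficients positive. Then $|v|^2=\sum_{i,j}c_ic_ju_i'u_j\le0$, so $v=0$. But $I$ or $J$ is nonempty, so $v'u_k<0$, a contradiction.

(2) Let $\omega=0$ if $k=2$ and $\omega=\Delta/(2\theta)$ otherwise. Define $\lambda>0$ by $\lambda^2w^{*\prime}Mw^*=\theta(1+\omega)$. Then $1-\lambda\ge\Delta/(4L)$. Set
\[
x_1=(1,\lambda w^*),\qquad x_2=(1,-\lambda Mw^*/\theta),\qquad x_j=(1,0)\quad(j\ge3).
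\]
Here $x_1'x_2=-\omega$, and all other inner products of distinct vectors equal one. If $k=2$, the two columns are already orthogonal.

If $k\ge3$, put $g_1=1+\omega$ and $g_i=(k-2)(1+\omega)/\omega$ for $2\le i\le k-1$. Since $\sum_i1/g_i=1$, the Cauchy--Schwarz inequality shows that $\diag(g)-\mathbf 1\mathbf 1'$ is positive semidefinite and singular. It is therefore the Gram matrix of vectors $v_1,\dots,v_{k-1}\in\R^{k-2}$. The choice $u_1=u_2=v_1$ and $u_j=v_{j-1}$ for $j\ge3$ satisfies \eqref{eq:orth}.

Each inequality in \eqref{eq:cones} holds with slack at least $1-\lambda$. The rows have norm at most $3L$, and the columns have norm at most $(L/\Delta)^C$. Normalizing and completing the frame gives the stated rotation. A ball of radius $\eta\le1$ in the orthogonal group has Haar measure at least $(\eta/Cn)^{n^2}$, which gives the bound on $Z$.

(3) Since $M\succ0$, we have $w'M\tilde w\le\max\{w'Mw,\tilde w'M\tilde w\}$. Rounding the coordinates of $w$ independently to signs with mean $w$ gives expected value $w'Mw+\sum_iM_{ii}(1-w_i^2)$, where $M_{ii}\ge1$. The method of conditional expectations finds a sign vector that does at least as well. Do the same for $\tilde w$ and keep the better result.
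\end{proof}

\subsection{Proofs of Main Results}

\noindent\textbf{Proposition~\ref{prop:convex}.}
\begin{proof}
Apply Lemma~\ref{lem:block} to the first $n-k-1$ rows of $(q_1,\dots,q_k)$. The exponent vanishes, so this block $Y$ is uniform on $\{\|Y\|\le1\}$. Because $s\le n-k-1$, admissibility is the event $Y\in\cK$. Conditioning on it does not change the law of the other entries given $Y$. This proves part~(1).

Let $X^*=(x_1^*,\dots,x_k^*)/(2\sqrt k)$, so that $|X^*|=1/2$, and pad it with zero rows. The Frobenius ball of radius $\rho/(2\sqrt k)$ around this point lies in $\cK$. The ball of radius $2\sqrt k$ around it contains $\cK$. Membership requires checking the $m$ inequalities and $I-Y'Y\succeq0$. Part~(2) follows from Lemma~\ref{lem:convex}, applied to $\cK$ and to $\{\|Y\|\le1\}$.
\end{proof}

\noindent\textbf{Corollary~\ref{cor:sdp}.}
\begin{proof}
The first $k$ columns of an admissible $Q$ are feasible for the programs. Conversely, let $V=(v_1,\dots,v_k)$ be feasible. Let $P$ project onto the span of $f$ and the rows of the $R_i$. Its kernel has dimension at least $r-1\ge k$, and so contains the columns of some $O\in\St(n,k)$. The matrix $PV+O(I-V'PV)^{1/2}$ has orthonormal columns and the same projection as $V$. It is admissible and gives the same value of the objective. Hence the identified set is the image of a compact convex set under a linear function.
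\end{proof}

\noindent\textbf{Proposition~\ref{prop:boundary}.}
\begin{proof}
\textit{Part (1).} The normalized frame in Lemma~\ref{lem:gs} is uniform on $\St(n,k)$. Thus $Z$ is the probability, under \eqref{eq:dens}, that $x_j\in\cC_j$ for all $j$. Restrict $X$ to the ball of radius $\rho/(2\sqrt k)$ around $X^*$. This ball has volume at least $(\rho/n^2)^{sk}$, and on it $\|X\|\le1$ and $x_j\in\cC_j$. Restrict $b$ to the values obtained from $t\in[2,3]^k$ in \eqref{eq:pivot}. Then $b_i^2\in[1,3]$, these values of $b$ fill a volume of at least $C^{-k}$, and \eqref{eq:dens} is at least $c\,C^{-k}$. The bound follows. Denote it by $Z_-$.

\medskip
\noindent\textit{Part (2): the target.} Under \eqref{eq:dens}, the $t_j$ are independent $\chi^2_{n-j+1}$ variables, independent of the normalized frame. Remove the factors $t_j^{(k-j)/2}$ and renormalize. The resulting law $\mu$ has density proportional to
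\[
\exp\Bigl(-\sum_jt_j(X,b)/2\Bigr)\prod_{i\le\ell}b_i^{r-k}.
\]
Under $\mu$ the normalized frame is still uniform, and the $t_j$ are $\chi^2_{n-k+1}$ and independent of it. Let $\mu_\cC$ be $\mu$ conditioned on $x_j\in\cC_j$ for all $j$. Applying step 4 to a draw from $\mu_\cC$ gives exactly $T(\phi,\cdot)$.

Now consider an accepted draw. If $\tau\ge t(X,b)$ coordinatewise, then $X'X\preceq\diag(\tau)$ automatically. Also
\[
\int_{\tau\ge t}e^{-\sum_j\tau_j/2}\,d\tau=2^ke^{-\sum_jt_j/2}.
\]
So the accepted pair $(X,b)$ has law $\mu_\cC$ conditioned on $b\in[b_-,b_+]^\ell$.

\medskip
\noindent\textit{Truncation.} Take $b_+^2=40(nk+\log(1/\epsilon))$. We have $b_i^2\le t_i$ and $\Pr(\chi^2_n>y)\le2^{n/2}e^{-y/4}$. Hence $\mu_\cC(\max_ib_i>b_+)\le\epsilon/4$.

For the lower end, write $b_i=\sqrt{t_i}\,\beta_i$, where $\beta_i$ depends only on the normalized frame. Gram--Schmidt adds to each column a combination of earlier ones, so it does not change the distances $b_i$. Thus $b_i\sim\chi_{r-i+1}$ under \eqref{eq:dens}. For $\eta\in(0,1)$ this gives
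\[
\Pr(\beta_i<\eta^2)\le\Pr(\chi_{r-i+1}<\eta)+\Pr(\chi_{n-i+1}>1/\eta)\le\eta+n\eta^2.
\]
The law of $\beta_i$ is the same under $\mu$, and $\mu(\sqrt{t_i}<\eta)\le\eta$. So $\mu(b_i<\eta^3)\le3n\eta$. Choose $\eta=\epsilon Z_-/(12nk)$ and $b_-=\eta^3$. Then $\mu_\cC(\min_ib_i<b_-)\le\epsilon/4$, and $\log(b_+/b_-)$ is polynomial in $n$, $\log(1/\rho)$ and $\log(1/\epsilon)$.

\medskip
\noindent\textit{Acceptance probability.} Adding $1/k$ to every $\tau_j$ maps the support in step 1 onto the event $\{\diag(\tau)-X'X\succeq I/k\}$. This event therefore has probability $e^{-1/2}$. The support is invariant under $(X,\tau)\mapsto(\lambda X,\lambda^2\tau)$, so $\sum_j\tau_j\sim\chi^2_{(s+2)k}$. By Markov's inequality, this sum exceeds $b_+^2$ with probability at most $1/10$. With probability at least $1/2$, both $\diag(\tau)-X'X\succeq I/k$ and $\sum_j\tau_j\le b_+^2$.

On this event, apply \eqref{eq:pivot} with each $t_i\in[\tau_i-1/(2k),\tau_i]$. This produces a set of vectors $(b_1^2,\dots,b_\ell^2)$ of volume $(2k)^{-\ell}$. All of them lie in $[1/(2k),b_+^2]^\ell$ and are accepted. The density of $b_i^2$ in step 2 is at least $1/(2b_+^2\log(b_+/b_-))$. The acceptance probability is therefore at least
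\[
\pi_0=\tfrac12\bigl(4kb_+^2\log(b_+/b_-)\bigr)^{-k}.
\]

\medskip
\noindent\textit{Cost of step 1.} By the same scaling invariance, step 1 can be done as follows. Draw uniformly from the part of the support where $\sum_j\tau_j\le1$, and then rescale so that $\sum_j\tau_j$ equals an independent $\chi^2_{(s+2)k}$ draw. This convex body has diameter at most $4$. It contains the ball of radius $\rho/(4k)$ around the point $x_j=x_j^*/(4k)$, $\tau_j=1/(2k)$. Use Lemma~\ref{lem:convex} with error $\epsilon\pi_0/4$. This changes the accepted law by at most $\epsilon/2$, and the expected number of trials is at most $2/\pi_0$.
\end{proof}

\noindent\textbf{Proposition~\ref{prop:hard}.}
\begin{proof}
We may assume $k=r+2$. Any further shock can be given a single restriction, taken from those defining $\cC_1$. It can always be met by a change of sign, and it does not affect the law of the first $r+2$ columns.

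With $\Sigma=I$, the cones \eqref{eq:cones} are linear inequalities on impact responses. Alternatively, their $6d$ distinct rows can be placed among the rows of $\Psi_1,\dots,\Psi_6$, which makes them pure sign restrictions. Any six matrices arise as $\Psi_1,\dots,\Psi_6$ for suitable $B_1,\dots,B_6$. Replacing $B_h$ by $\eta^hB_h$ multiplies $\Psi_h$ by $\eta^h$. For small $\eta>0$, this makes the VAR stable without changing any sign.

\medskip
\noindent\textit{Part (1).} Deciding whether a graph has a cut of size at least $c$ is NP-hard \citep{karp1972}. Set $\theta=d+4c-2$. If such a cut exists, Lemma~\ref{lem:red}(2) with $\Delta=1$ gives $Z>0$. If $Z>0$, some admissible $Q$ has every $\alpha_j>0$. Parts (1) and (3) of Lemma~\ref{lem:red} then give a cut of size at least $c-1/2$, hence at least $c$.

\medskip
\noindent\textit{Part (2).} We use the sampler to improve a given cut $w^*$. Let $v=w^{*\prime}Mw^*$, and set $\theta=v-\gamma$ with $\gamma=L^{-C_1n^2}$ for a large constant $C_1$. Lemma~\ref{lem:red}(2) with $\Delta=\gamma$ provides a strictly admissible rotation, which we give to the sampler.

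Suppose a larger cut exists. Its value is at least $v+4$, so Lemma~\ref{lem:red}(2) with $\Delta=1$ gives $Z\ge L^{-Cn^2}$, where $C$ does not depend on $C_1$. Consider the events
\[
\alpha_1<\gamma,\qquad\alpha_2<\gamma,\qquad|w_1|>1-3\gamma,\qquad|\tilde w_1|>1-3\gamma.
\]
On the admissible set, each lies in one or two slabs $\{|g'q_j|\le3\gamma\}$ with $|g|\ge1$. Each such slab has Haar probability at most $C\sqrt n\,\gamma$. For large $C_1$, the union of these events has probability at most $1/10$ under $T$.

Outside this union, polynomially many bits of $Q$ determine $w$ and $\tilde w$ accurately enough to change the bound in Lemma~\ref{lem:red}(3) by less than $\gamma$. Parts (1) and (3) of that lemma then give a sign vector of value at least $\theta+3\gamma-\gamma>v$. One call to the sampler thus finds a larger cut with probability at least $2/5$. A cut can be improved at most $d^2$ times, so polynomially many calls find a maximum cut with high probability. Hence $\mathrm{NP}=\mathrm{RP}$.
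\end{proof}

\noindent\textbf{Proposition~\ref{prop:post}.}
\begin{proof}
Under $p_N$, the block $\Omega$ is inverse-Wishart with parameters $(\nu_0,S_{11})$. A linear change of variables $(H,\Omega)\mapsto(\Lambda H,\Lambda\Omega\Lambda')$ lets us assume $S_{11}=\nu_0I$. By \eqref{eq:pH}, the posterior density of $(H,\Omega)$ is proportional to
\[
f(H,\Omega)=\det(I-H'\Omega^{-1}H)^{(r-k-1)/2}\,(\det\Omega)^{-a}\,e^{-\nu_0\tr(\Omega^{-1})/2}
\]
on $\{H\in\cC,\ \Omega\succ0,\ H'\Omega^{-1}H\prec I\}$. The condition on $\nu_0$ gives $a/\nu_0\le9/16$.

\medskip
\noindent\textit{Part (1).} For $\Omega\succ0$, the inequality $H'\Omega^{-1}H\preceq K$ is equivalent to
$\left(\begin{smallmatrix}\Omega&H\\H'&K\end{smallmatrix}\right)\succeq0$.
So $H'\Omega^{-1}H$ is matrix convex in $(H,\Omega)$. The support of $f$ is therefore convex, and the first factor is log-concave because $r\ge k+1$. The second derivative of $a\log\det\Omega+\nu_0\tr(\Omega^{-1})/2$ in a symmetric direction $E$ is
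\[
\tr\bigl[(\nu_0\Omega^{-1}-aI)(\Omega^{-1/2}E\,\Omega^{-1/2})^2\bigr].
\]
It is nonnegative when $\Omega\preceq(\nu_0/a)I$, which is the condition defining $\mathcal D$.

\medskip
\noindent\textit{Part (2).} Let $\E$ and $\Pr$ refer to $p_N$, and let $\kappa$ be the condition number of $\Omega$. The posterior of $\Omega$ is its law under $p_N$ tilted by $Z(\Omega)$. Lemma~\ref{lem:tilt} with $\Omega_0=I$, the Cauchy--Schwarz inequality and Jensen's inequality give
\begin{equation}\label{eq:tail}
\pi(\mathcal D^c)\le\frac{\E[\kappa^{sk/2}\mathbf 1_{\mathcal D^c}]}{\E[\kappa^{-sk/2}]}\le\E[\kappa^{sk}]\,\Pr(\mathcal D^c)^{1/2}.
\end{equation}

We have $\Omega^{-1}=G'G/\nu_0$ for a $\nu_0\times s$ standard Gaussian matrix $G$. On $\mathcal D^c$, the smallest singular value of $G$ is below $\frac34\sqrt{\nu_0}$. Each extreme singular value of $G$ leaves the interval $[\sqrt{\nu_0}-\sqrt s-y,\sqrt{\nu_0}+\sqrt s+y]$ with probability at most $e^{-y^2/2}$ \citep[Theorem II.13]{ds2001}. Since $\sqrt s\le\sqrt{\nu_0}/8$, we obtain $\Pr(\mathcal D^c)\le e^{-\nu_0/128}$.

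For a unit vector $v$, we have $v'\Omega^{-1}v\sim\chi^2_{\nu_0}/\nu_0$ and $v'\Omega v\sim\nu_0/\chi^2_{\nu_0-s+1}$. Put $l=2sk$. Since $\nu_0\ge10sk$, the $l$th moments
\[
\prod_{i=0}^{l-1}\frac{\nu_0+2i}{\nu_0}\qquad\text{and}\qquad\prod_{i=1}^{l}\frac{\nu_0}{\nu_0-s+1-2i}
\]
of these two variables are at most $2^l$. The unit sphere has a $1/4$-net of at most $9^s$ points, and the norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on the net. So $\E\|\Omega\|^l$ and $\E\|\Omega^{-1}\|^l$ are at most $9^s4^l$. By Cauchy--Schwarz, $\E[\kappa^{sk}]\le144^{sk}$. Now \eqref{eq:tail} gives
\[
\pi(\mathcal D^c)\le144^{sk}e^{-\nu_0/256}\le e^{-\nu_0/512},
\]
because $512\log144<2600$.

\medskip
\noindent\textit{Part (3).} On $\mathcal D$ we have $\|\Omega\|\le2$ and $\|H\|\le\sqrt2$. Maximizing over each eigenvalue of $\Omega$, and using $2a/\nu_0<e$, shows that $f\le1$. On the ball of radius $\rho/(8\sqrt k)$ around $(X^*,I)$, we have $H\in\cC$, $\|H\|\le5/8$ and $\frac78I\preceq\Omega\preceq\frac98I$. This ball lies in $\mathcal D$, and on it $H'\Omega^{-1}H\preceq I/2$ and $\log f\ge-C(nk+\nu_0s)$. Lemma~\ref{lem:convex} therefore samples $f\mathbf 1_{\mathcal D}$ at the stated cost.

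The restrictions depend only on $H$. Given $(H,\Omega)$, all remaining parameters keep their unrestricted conditional laws. Draw the rest of $\phi$ from the standard normal--inverse-Wishart conditionals given $\Omega$. Complete $Q$ from its block $X=\Omega_{tr}^{-1}H$ by Lemma~\ref{lem:block}.
\end{proof}

\noindent\textbf{Proposition~\ref{prop:posthard}.}
\begin{proof}
Again take $k=r+2$ and $\theta=d+4c-2$, and require column $h_j$ of $H$ to lie in the cone $\cC_j$ of \eqref{eq:cones}. Define $\alpha_j$, $w$ and $\tilde w$ from the $h_j$. Suppose the graph has a cut of size at least $c$. Let $\mathcal E=\{\|\Sigma_{tr}-I\|\le L^{-C_2}\}$ for a large constant $C_2$.

On $\mathcal E$, the rotation of Lemma~\ref{lem:red}(2) remains admissible together with a ball of radius $L^{-C}$. So $Z(\Sigma)\ge L^{-Cn^2}$ on $\mathcal E$. By the singular value bound used above, $p_N(\mathcal E^c)$ is smaller than any prescribed power of $L^{-n^2}$ once $\nu$ is a large enough polynomial in $L$. Note that $L\le4n^2$. Hence $\int Z\,dp_N\ge L^{-Cn^2}/2$, and $\pi(\mathcal E^c)\le1/20$. The slab bound likewise gives $\min(\alpha_1,\alpha_2)\ge L^{-C_3n^2}$, for a large constant $C_3$, except with posterior probability $1/10$.

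We have $x_j=\Omega_{tr}^{-1}h_j$ and $|h_j|\le(1+L)\alpha_j$. On $\mathcal E$, it follows that $|x_i'x_j-h_i'h_j|<\alpha_i\alpha_j/(2L)$. By \eqref{eq:inner}, applied to the $h_j$, every pair other than $\{1,2\}$ has $x_i'x_j>0$. The argument for Lemma~\ref{lem:red}(1) then forces $x_1'x_2\le0$, so $w'M\tilde w\ge\theta-1/2$. Lemma~\ref{lem:red}(3) turns a draw known to polynomially many bits into a sign vector of value greater than $d+4(c-1)$, that is, a cut of size at least $c$. An efficient sampler thus finds such a cut with probability at least $1/3$, so $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\noindent\textbf{Proposition~\ref{prop:dyn}.}
\begin{proof}
Let $\mathcal G=\{\kappa\le1+1/(sk)\}$, so that $\kappa^{sk/2}\le e^{1/2}$ on $\mathcal G$. Write $\Omega_0=\Omega(\phi_0)$. Draw $\phi\sim p_N$ and reject it if $\phi\notin\mathcal G$. Otherwise let $\beta$ be the largest eigenvalue of $\Omega_0^{-1}\Omega(\phi)$. Draw $H_0$, the response matrix at $\phi_0$, using $T(\phi_0,\cdot)$. Set $H=\sqrt\beta H_0$ and accept with probability
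\[
e^{-1/2}\,\frac{p(H\mid\Omega(\phi))}{p(H\mid\beta\Omega_0)}.
\]
This is at most one by Lemma~\ref{lem:tilt}. The proposal $H$ has density $p(H\mid\beta\Omega_0)\mathbf 1_\cC(H)/Z(\phi_0)$. So the accepted pair $(\phi,H)$ has its posterior law conditioned on $\mathcal G$, and $Q$ is completed by Lemma~\ref{lem:block}.

Given $\phi\in\mathcal G$, the acceptance probability is $e^{-1/2}Z(\phi)/Z(\phi_0)\ge e^{-1}$. Since $p_N(\mathcal G)\ge1/2$, the expected number of trials is at most $2e$. Finally,
\[
\pi(\mathcal G^c)\le\frac{\delta}{\int_{\mathcal G}Z\,dp_N}\le\frac{2e^{1/2}\delta}{Z(\phi_0)}\le\frac{4\delta}{Z(\phi_0)}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem[Amir-Ahmadi and Drautzburg(2021)]{aad2021} Amir-Ahmadi, P. and T. Drautzburg (2021). Identification and inference with ranking restrictions. \emph{Quantitative Economics} 12, 1--39.
\bibitem[Arias et~al.(2025)]{arias2025} Arias, J., J. Rubio-Ram\'irez, D. Rudolf and M. Shin (2025). Large SVARs. Working paper.
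\bibitem[Arias et~al.(2018)]{arw2018} Arias, J., J. Rubio-Ram\'irez and D. Waggoner (2018). Inference based on structural vector autoregressions identified with sign and zero restrictions: Theory and applications. \emph{Econometrica} 86, 685--720.
\bibitem[Barbarino et~al.(2025)]{bgs2025} Barbarino, G., N. Gillis and D. Sossa (2025). Computing cone-constrained singular values of matrices. Preprint.
\bibitem[Baumeister and Hamilton(2015)]{bh2015} Baumeister, C. and J. Hamilton (2015). Sign restrictions, structural vector autoregressions, and useful prior information. \emph{Econometrica} 83, 1963--1999.
\bibitem[Belloni and Chernozhukov(2009)]{bc2009} Belloni, A. and V. Chernozhukov (2009). On the computational complexity of MCMC-based estimators in large samples. \emph{Annals of Statistics} 37, 2011--2055.
\bibitem[Chan et~al.(2025)]{chan2025} Chan, J., C. Matthes and X. Yu (2025). Large structural VARs with multiple sign and ranking restrictions. Working paper.
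\bibitem[Davidson and Szarek(2001)]{ds2001} Davidson, K. and S. Szarek (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~1, 317--366.
\bibitem[Dyer et~al.(1991)]{dfk1991} Dyer, M., A. Frieze and R. Kannan (1991). A random polynomial-time algorithm for approximating the volume of convex bodies. \emph{Journal of the ACM} 38, 1--17.
\bibitem[Eaton(1989)]{eaton1989} Eaton, M. (1989). \emph{Group Invariance Applications in Statistics}. Institute of Mathematical Statistics.
\bibitem[Gafarov et~al.(2018)]{gmm2018} Gafarov, B., M. Meier and J. L. Montiel Olea (2018). Delta-method inference for a class of set-identified SVARs. \emph{Journal of Econometrics} 203, 316--327.
\bibitem[Giacomini and Kitagawa(2021)]{gk2021} Giacomini, R. and T. Kitagawa (2021). Robust Bayesian inference for set-identified models. \emph{Econometrica} 89, 1519--1556.
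\bibitem[Halmos(1950)]{halmos1950} Halmos, P. (1950). Normal dilations and extensions of operators. \emph{Summa Brasiliensis Mathematicae} 2, 125--134.
\bibitem[Kannan et~al.(1997)]{kls1997} Kannan, R., L. Lov\'asz and M. Simonovits (1997). Random walks and an $O^*(n^5)$ volume algorithm for convex bodies. \emph{Random Structures and Algorithms} 11, 1--50.
\bibitem[Karp(1972)]{karp1972} Karp, R. (1972). Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 85--103.
\bibitem[Khatri(1970)]{khatri1970} Khatri, C. G. (1970). A note on Mitra's paper ``A density-free approach to the matrix variate beta distribution''. \emph{Sankhy\=a A} 32, 311--318.
\bibitem[Kitagawa and Kuang(2026)]{kk2026} Kitagawa, T. and Y. Kuang (2026). Identification-aware Markov chain Monte Carlo. arXiv:2511.12847, version of October 2026.
\bibitem[Lindley(1972)]{lindley1972} Lindley, D. (1972). \emph{Bayesian Statistics: A Review}. SIAM.
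\bibitem[Lov\'asz and Vempala(2006a)]{lv2006a} Lov\'asz, L. and S. Vempala (2006a). Hit-and-run from a corner. \emph{SIAM Journal on Computing} 35, 985--1005.
\bibitem[Lov\'asz and Vempala(2006b)]{lv2006b} Lov\'asz, L. and S. Vempala (2006b). Fast algorithms for logconcave functions: Sampling, rounding, integration and optimization. In \emph{Proceedings of FOCS}, 57--68.
\bibitem[Poljak and Rohn(1993)]{pr1993} Poljak, S. and J. Rohn (1993). Checking robust nonsingularity is NP-hard. \emph{Mathematics of Control, Signals, and Systems} 6, 1--9.
\bibitem[Ramachandran et~al.(2025)]{rsw2025} Ramachandran, A., K. Shu and A. Wang (2025). Hidden convexity, optimization, and algorithms on rotation matrices. \emph{Mathematics of Operations Research}.
\bibitem[Read(2022)]{read2022} Read, M. (2022). Algorithms for inference in SVARs identified with sign and zero restrictions. \emph{Econometrics Journal} 25, 699--718.
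\bibitem[Read and Zhu(2025)]{readzhu2025} Read, M. and D. Zhu (2025). Fast posterior sampling in tightly identified SVARs using `soft' sign restrictions. Working paper.
\bibitem[Rubio-Ram\'irez et~al.(2010)]{rwz2010} Rubio-Ram\'irez, J., D. Waggoner and T. Zha (2010). Structural vector autoregressions: Theory of identification and algorithms for inference. \emph{Review of Economic Studies} 77, 665--696.
\bibitem[Uhlig(2005)]{uhlig2005} Uhlig, H. (2005). What are the effects of monetary policy on output? Results from an agnostic identification procedure. \emph{Journal of Monetary Economics} 52, 381--419.
\bibitem[Wang et~al.(2026)]{wcc2026} Wang, R., X. Chen and S. Chewi (2026). Sampling from constrained Gibbs measures: With applications to high-dimensional Bayesian inference. arXiv:2602.22369.
\end{thebibliography}

\end{document}
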